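\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{question}[dfn]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}
{\enspace\vrule height5pt depth0pt width5pt\medskip}

\def\G{{\mathcal G}}
\def\D{{\mathcal D}}
\def\Pa{{\mathcal P}}
\def\ex{{\rm ex}}
\def\dup{{\rm dup}}
\def\sgn{{\rm sgn}}

\begin{document}

\title{Homomorphism counts beyond sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu proved that the maximum number of homomorphisms, copies or induced copies of a fixed graph in the $n$-vertex members of a hereditary class is $\Theta(n^k)$ if the class has bounded expansion, and $n^{k+o(1)}$ if it is nowhere dense. The integer $k$ comes from a simple construction.

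We remove the sparsity assumption. The estimate $n^{k+o(1)}$ holds in every monadically dependent class. The estimate $\Theta(n^k)$ holds in every class whose biclique-free transductions have bounded average degree, which includes all classes of bounded twin-width or bounded merge-width. Both statements hold for all first-order formulas and for relations of any arity, and in that generality each hypothesis is also necessary. For sparse classes and patterns with $h$ vertices, we lower the number of subdividing vertices per edge that Liu's main theorem has to control from $4h+1$ to $\lfloor h/3\rfloor-1$, which is best possible for every $h\ge 6$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a graph $H$ and a class $\G$ of graphs. The maximum number of homomorphisms from $H$, or of copies or induced copies of $H$, in an $n$-vertex member of $\G$ need not grow like an integer power of $n$. For instance, the maximum number of edges of a $C_4$-free graph is $\Theta(n^{3/2})$. Eppstein \cite{e} asked whether a fractional exponent can occur in a minor-closed class. Ne\v{s}et\v{r}il and Ossona de Mendez \cite{no_count} proved that the exponent for induced copies is an integer in every hereditary nowhere dense class. The order of growth was found for graphs on a surface by Huynh, Joret and Wood \cite{hjw}, and for trees $H$ in many sparse classes by Huynh and Wood \cite{hw}.

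Liu \cite{liu} then proved a general theorem. For a hereditary class, let $k$ be the largest number of pairwise non-adjacent pieces of a copy (or homomorphic image) of $H$ that can be duplicated arbitrarily often inside the class. The maximum count is $\Theta(n^k)$ if the class has bounded expansion, and $n^{k+o(1)}$ if it is nowhere dense \cite[Theorems 1.4 and 1.7]{liu}. Both results come from his main theorem \cite[Theorem 5.6]{liu}, whose hypotheses restrict only shallow minors and subdivisions of depth $O(|V(H)|)$.

These theorems do not apply to any class containing large bicliques, even one as simple as a class of cographs or of pattern-avoiding permutations. This suggests the following question.

\begin{question}\label{que}
Which classes, sparse or dense, force the exponents to be integers? In which of them is the count within a constant factor of an integer power of $n$?
\end{question}

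We answer both parts exactly for counts defined by first-order formulas. We also find the least depth at which Liu's main theorem remains true.

\subsection{A lower bound from boxes}

A {\it structure} $G$ is a finite set $V(G)$ of vertices with relations from a fixed finite signature. Graphs, digraphs, uniform hypergraphs and permutations are examples. In the {\it Gaifman graph} of $G$, two vertices are adjacent if they occur together in a tuple of some relation. A class of structures is {\it hereditary} if it is closed under isomorphism and induced substructures.

A {\it colored member} of a class $\G$ is a member of $\G$ together with some arbitrary sets of vertices, called {\it colors}. A {\it formula} is a first-order formula that may use finitely many colors. For a formula $\varphi(x_1,\dots,x_h)$ with $h\ge1$, let $\varphi(G)\subseteq V(G)^h$ be the set of tuples satisfying it. Define
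$$\ex(\varphi,\G,n)=\max\{|\varphi(G)\cap A^h| : G \text{ a colored member of }\G,\ A\subseteq V(G),\ |A|\le n\}.$$
In statements about $\ex(\varphi,\G,n)$ we assume that $\varphi(G)\ne\emptyset$ for some colored member $G$.

A {\it pattern} is a quantifier-free formula without colors. If $\varphi$ is a pattern and $\G$ is hereditary, then $\ex(\varphi,\G,n)$ is the maximum of $|\varphi(G)|$ over the members with at most $n$ vertices. The homomorphisms, the injective homomorphisms and the induced embeddings of a fixed graph are described by patterns. So is every consistent set of homomorphisms in the sense of \cite{liu}, since conditions (CON1) and (CON2) there say that membership depends only on the substructure induced on the image.

Let $R\subseteq V^I$ for a finite index set $I$, and let $k\ge1$. A {\it $k$-box of width $t$} in $R$ is a subset of $R$ of the form $B_1\times\dots\times B_k$, where $I_1,\dots,I_k$ partition $I$ into nonempty sets, and each {\it factor} $B_i$ is a set of $t$ tuples in $V^{I_i}$. Some coordinates may be constant within a factor. For example, the paths $xyz$ in a large star contain a wide $2$-box with parts $\{x\}$ and $\{y,z\}$.

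The {\it box number} $\beta(\varphi,\G)$ is the largest $k$ such that, for every $t$, some colored member $G$ has a $k$-box of width $t$ in $\varphi(G)$. It is $0$ if there is no such $k$. A $k$-box of width $t$ has $t^k$ tuples and uses at most $ht$ vertices, which gives the following bound.

\begin{prop}\label{lower}
For every $n\ge h$, we have $\ex(\varphi,\G,n)\ge\lfloor n/h\rfloor^{\beta(\varphi,\G)}$.
\end{prop}

For a pattern in a hereditary biclique-free class, the box number equals Liu's duplication number (Proposition \ref{dup}). In dense classes they can differ. For copies of $K_h$ in the class of complete graphs, the box number is $h$ and the duplication number is $0$.

\subsection{Main results}

A formula $\psi(x,y)$ defines a graph on any set of vertices of a colored member of $\G$: distinct $u,v$ are adjacent if $\psi(u,v)\vee\psi(v,u)$ holds. Let $\psi[\G]$ be the class of all graphs obtained in this way, up to isomorphism. It is called a {\it transduction} of $\G$.
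\begin{itemize}
\item $\G$ is {\it monadically dependent} if no transduction of $\G$ contains all graphs.
\item $\G$ is {\it monadically degree-bounded} if, for all $\psi$ and $t$, the members of $\psi[\G]$ with no $K_{t,t}$ subgraph have bounded average degree.
\end{itemize}
The second property implies the first, because $C_4$-free graphs have unbounded average degree.

Monadic dependence comes from model theory \cite{bs,bl}. It agrees with nowhere denseness on monotone graph classes \cite{aa}, and it has recently been characterized for hereditary graph classes by almost bounded merge-width \cite{dmpt}. A class is monadically degree-bounded whenever all its biclique-free transductions have bounded expansion, which is the dense analogue of bounded expansion considered in \cite{gpt}. Examples are the graph classes of bounded expansion, twin-width, merge-width or flip-width (see Section \ref{sec:concrete}).

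\begin{theorem}\label{main}
Let $\G$ be a class of structures.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item $\G$ is monadically dependent.
\item For every formula $\varphi$, $\ex(\varphi,\G,n)=n^{\beta(\varphi,\G)+o(1)}$.
\item For every formula $\varphi$, $\limsup_{n\to\infty}\log\ex(\varphi,\G,n)/\log n$ is an integer.
\end{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item $\G$ is monadically degree-bounded.
\item For every formula $\varphi$, $\ex(\varphi,\G,n)=\Theta(n^{\beta(\varphi,\G)})$.
\item For every formula $\varphi$, $\ex(\varphi,\G,n)=\Theta(n^k)$ for some integer $k$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In particular, the maximum number of homomorphisms from $H$, copies of $H$ or induced copies of $H$ has an integer exponent in every hereditary monadically dependent graph class. It is determined up to a constant factor if the class is monadically degree-bounded.

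Integer growth degrees were known for monadic second-order queries on trees and on linear orders, by automata-theoretic methods \cite{gln,rab}. Bounds for definable hypergraphs that contain no large box with one-coordinate factors are studied in the model theory of Zarankiewicz's problem; see \cite{bcstt}.

The main step towards Theorem \ref{main} is a bound on the number of types (Theorem \ref{types}). Dreier, M\"ahlmann, McCarty, Pilipczuk and Toru\'nczyk \cite{dmmpt} proved that in a monadically dependent graph class the vertices have $|A|^{1+o(1)}$ different neighborhoods in any set $A$. We extend their theorem to formulas with any number of parameter variables, in structures of any arity. We also obtain a linear bound in monadically degree-bounded classes. Linear neighborhood complexity was known for bounded merge-width \cite{bg}.

Our second main result is about sparse classes. A {\it $(\le r)$-subdivision} of a graph is obtained by subdividing each edge at most $r$ times.

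\begin{theorem}\label{depth}
Let $h\ge1$, $s=\max\{1,\lfloor h/3\rfloor\}$, $c\ge1$ and $0\le\epsilon<1$. Let $\G$ be a hereditary class of structures. Suppose that $|E(F)|\le c|V(F)|^{1+\epsilon}$ whenever the Gaifman graph of a member of $\G$ contains a $(\le s-1)$-subdivision of $F$ as a subgraph. Then every pattern $\varphi$ with $h$ variables satisfies
$$\ex(\varphi,\G,n)=O(n^{\beta(\varphi,\G)+s^2h^2\epsilon}).$$
In particular, $\ex(\varphi,\G,n)=\Theta(n^{\beta(\varphi,\G)})$ if $\epsilon=0$. For every $h\ge6$, this fails if $s-1$ is replaced by $s-2$.
\end{theorem}

The corresponding hypothesis of \cite[Theorem 5.6]{liu} concerns up to $4h+1$ subdividing vertices per edge. That theorem also excludes a shallow $K_{r,t}$-minor and imposes a third consistency condition (CON3); we need neither. The threshold in Theorem \ref{depth} is the one that Paul-Pena and Seshadhri \cite{ps} found for a different problem, namely counting homomorphisms in linear time.

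\subsection{Organization of this paper}

Section \ref{sec:types} bounds the number of types. Section \ref{sec:boxes} uses this to bound relations without large boxes, and proves Theorem \ref{main}. Section \ref{sec:depth} proves Theorem \ref{depth} and is independent of the two sections before it. Section \ref{sec:concrete} recovers Liu's exponent and treats some dense classes.

\subsection{Notations}\label{subsec:notation}

We write $[m]=\{1,\dots,m\}$ and $X-a=X\setminus\{a\}$. The {\it trace} of a set $S$ on a set $X$ is $S\cap X$. A family of sets {\it shatters} $X$ if every subset of $X$ is the trace of a member. Its {\it VC-dimension} is the largest size of a shattered set.

Throughout Sections \ref{sec:types} and \ref{sec:boxes}, except in the last proof, $\G$ is a fixed monadically dependent class and $G$ is a colored member of $\G$. A nondecreasing function $\lambda:[1,\infty)\to[1,\infty)$ is {\it small} if
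\begin{itemize}
\item $\G$ is monadically degree-bounded and $\lambda$ is bounded, or
\item $\G$ is not monadically degree-bounded and $\lambda(n)=n^{o(1)}$.
\end{itemize}
If $\lambda_1$ and $\lambda_2$ are small, then so are $\lambda_1+\lambda_2$, $\lambda_1\lambda_2$ and $n\mapsto\lambda_1(\lambda_2(n)n)$. Small functions may depend on $\G$ and on the formulas and constants in a statement, but never on $G$.

An object constructed in a proof is {\it definable} if, after more colors are added to $G$, it is defined by a formula that does not depend on $G$ or on the chosen sets. Thus any bounded number of arbitrary vertex sets can be used in a definition.

\section{Counting types}\label{sec:types}

The hypothesis on $\G$ enters only through the next lemma. Recall that a graph class is nowhere dense if and only if, for every $r\ge0$, there is a complete graph whose $r$-subdivision is not a subgraph of any member. The $N$-vertex subgraphs of the members of a nowhere dense class have at most $N^{1+o(1)}$ edges \cite{no_nd}.

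\begin{lemma}\label{pair}
For any formulas $\theta_1(x,y),\theta_2(x,y)$ there is a small function $\lambda$ with the following property. If $\theta_1,\theta_2$ define equivalence relations $E_1,E_2$ on a nonempty set $B\subseteq V(G)$, with at most $N$ classes in total, then $E_1\cap E_2$ has at most $\lambda(N)N$ classes.
\end{lemma}

\begin{pf}
Let $F$ be the bipartite graph with the classes of $E_1$ on one side and those of $E_2$ on the other, in which intersecting classes are adjacent. We must bound $|E(F)|$. For each edge $e$, choose a vertex $b_e$ in the intersection of its ends. These vertices are distinct.

Repeatedly delete vertices of $F$ of degree at most one, and call the result $F_1$. At most $N$ edges are lost. Any $j$ vertices of $F_1$ are incident with at least $j$ edges. By Hall's theorem we can assign distinct incident edges $e(C)$ to the vertices $C$ of $F_1$. Represent $C$ by $b_{e(C)}\in C$.

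Given a subgraph $F'$ of $F_1$, let $U_i$ be the set of representatives of its $E_i$-classes, and let $S=\{b_e:e\in E(F')\}$. The formula
$$\psi(x,y)=U_1(x)\wedge U_2(y)\wedge\exists z\,\big(S(z)\wedge\theta_1(x,z)\wedge\theta_2(z,y)\big)$$
defines $F'$ on $U_1\cup U_2$. So the class $\D$ of all such graphs $F'$, over all $G$ and $B$, is closed under subgraphs and contained in $\psi[\G]$.

Suppose $\D$ is not nowhere dense. Then for some $r$ it contains the $r$-subdivision of every graph. Joining two branch vertices when they are connected by a path of length $r+1$ gives a transduction of $\G$ containing all graphs, a contradiction. Hence $|E(F_1)|\le N^{1+o(1)}$. Also, $\D$ excludes some $K_{t,t}$, so $|E(F_1)|=O(N)$ if $\G$ is monadically degree-bounded.
\end{pf}

Let $B$ be a family of functions on a finite set $X$. A {\it level tree of height $m$} in $B$ over $X$ consists of points $a_1,\dots,a_m\in X$ and members $b_\eta\in B$, for $\eta\in\{0,1\}^m$, such that whenever $\eta$ and $\eta'$ first differ in position $i$,
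$$b_\eta(a_j)=b_{\eta'}(a_j)\ \text{ for all }j<i,\qquad\text{and}\qquad b_\eta(a_i)\ne b_{\eta'}(a_i).$$
For nonempty $B$, let $\rho(B,X)$ be the largest height of a level tree. For $\{0,1\}$-valued functions it is the VC-dimension.

Two members are {\it $a$-partners} over $X$ if they differ at $a$ and agree on $X-a$. If every member of a nonempty subfamily $B_1\subseteq B$ has an $a$-partner in $B$, then
\begin{equation}\label{extend}
\rho(B_1,X-a)\le\rho(B,X)-1.
\end{equation}
Indeed, we can add $a$ as a last level, replacing each $b_\eta$ by the pair consisting of $b_\eta$ and a partner.

For a set $B$ of distinct functions on $X$, let $B^{-a}$ be the set of their restrictions to $X-a$, and let $\ell_a(B)=|B|-|B^{-a}|$. For $\{0,1\}$-valued functions, the next lemma is the bound of Haussler, Littlestone and Warmuth \cite{hlw} on the number of edges of a subgraph of the hypercube.

\begin{lemma}\label{density}
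Every nonempty finite set $B$ of distinct functions on $X$ satisfies $\sum_{a\in X}\ell_a(B)\le\rho(B,X)|B|$.
\end{lemma}

\begin{pf}
We use induction on $|X|$; the case $X=\emptyset$ is trivial. Let $\rho=\rho(B,X)$ and fix $a\in X$. For $j\ge1$, let $B_j$ be the set of functions on $X-a$ with at least $j$ extensions in $B$. Then $|B|=\sum_{j\ge1}|B_j|$ and $\ell_a(B)=\sum_{j\ge2}|B_j|$.

Let $a'\in X-a$. Each member of $B_j^{-a'}$ has at least $j$ extensions in $B^{-a'}$. So $|B^{-a'}|\ge\sum_j|B_j^{-a'}|$, which means $\ell_{a'}(B)\le\sum_j\ell_{a'}(B_j)$.

We have $\rho(B_1,X-a)\le\rho$. By (\ref{extend}), $\rho(B_j,X-a)\le\rho-1$ for every nonempty $B_j$ with $j\ge2$. The induction hypothesis now gives
$$\sum_{a'\in X}\ell_{a'}(B)\le\sum_{j\ge2}|B_j|+\rho|B_1|+(\rho-1)\sum_{j\ge2}|B_j|=\rho|B|,$$
as required.
\end{pf}

Given a formula $\varphi(x;y_1,\dots,y_r)$ with $r\ge1$ and sets $A_1,\dots,A_r\subseteq V(G)$, we regard each vertex $b$ as a function on $A_1$ by setting
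\begin{equation}\label{function}
b(a)=\{\bar c\in A_2\times\dots\times A_r: G\models\varphi(b;a,\bar c)\}.
\end{equation}
The relation $b(a)=b'(a)$ between three vertices $b,b',a$ is definable.

\begin{lemma}\label{height}
For every $\varphi$ there is an integer $d\ge1$ such that $\rho(V(G),A_1)\le d$ for all $G$ and all $A_1,\dots,A_r$.
\end{lemma}

\begin{pf}
Suppose there is a level tree of height $p+q$, where $p=q^2+q$. It suffices to bound $q$. Let $e_1,\dots,e_q$ be the unit vectors of $\{0,1\}^q$. For $\nu\in\{0,1\}^p$ and $i\in[q]$, let $s_\nu=b_{\nu0^q}$ and $b_{\nu,i}=b_{\nu e_i}$, and let
$$\Delta(\nu,i)=\{j\in[q]:b_{\nu,i}(a_{p+j})\ne s_\nu(a_{p+j})\}.$$
The least element of $\Delta(\nu,i)$ is $i$. There are at most $2^{q^2}$ possible sequences $(\Delta(\nu,i))_{i\in[q]}$, so some set $J$ of $q$ strings $\nu$ gives the same sequence. Let $B=\{b_{\nu,i}:\nu\in J,\ i\in[q]\}$.

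Say that two members of $B$ are $E_1$-equivalent if they agree on $\{a_1,\dots,a_p\}$. This happens exactly when they have the same $\nu$. For $b\in B$, let $s(b)$ be the unique member of $\{s_\nu:\nu\in J\}$ that agrees with $b$ on this set. Say that $b,b'\in B$ are $E_2$-equivalent if, for every $a\in\{a_{p+1},\dots,a_{p+q}\}$, $b$ agrees with $s(b)$ at $a$ if and only if $b'$ agrees with $s(b')$ at $a$. This happens exactly when they have the same $i$.

Both relations are definable by formulas independent of $q$. Each has $q$ classes, and their intersection has $q^2$. By Lemma \ref{pair}, $q^2\le2q\lambda(2q)$ for a small function $\lambda$. So $q$ is bounded.
\end{pf}

The next proof follows the plan of \cite{dmmpt}: delete parameters until many vertices have a partner, use the point at which partners differ to refine a definable partition, and repeat while a dimension drops. Level trees replace their VC-dimension, which lets us handle several parameter variables. To remove the logarithmic losses, we stop deleting once a fixed fraction of the parameters remains.

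\begin{theorem}\label{types}
For every formula $\varphi(x;y_1,\dots,y_r)$ there is a small function $\lambda$ with the following property. If $n\ge1$ and $A_1,\dots,A_r\subseteq V(G)$ have size at most $n$, then there are at most $\lambda(n)n$ different sets
$$\{\bar a\in A_1\times\dots\times A_r:G\models\varphi(b;\bar a)\},\qquad b\in V(G).$$
\end{theorem}

\begin{pf}
We use induction on $r$, for all formulas at once. If $r=0$, there are at most two sets. Let $r\ge1$, use the notation (\ref{function}), and take $d$ from Lemma \ref{height}. For $X\subseteq A_1$, write $b\equiv_Xb'$ if $b$ and $b'$ agree on $X$. Let $T(X)$ be the number of classes of $\equiv_X$ on $V(G)$. We must bound $T(A_1)$.

\medskip
\noindent{\bf Claim 1:} There is a small function $\lambda^*$ such that, for every $K\ge2$, some $X\subseteq A_1$ with $|X|\le n/K$ satisfies
$$T(A_1)\le(1+\ln K)^d\,\lambda^*(M)M,\qquad\text{where }M=n+T(X).$$

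\noindent{\bf Proof of Claim 1:}
Let $L=1+\ln K$. We proceed in stages $j=0,1,\dots$, with $j\le d$. At stage $j$ we have sets $X_j\subseteq A_1$ and $B_j\subseteq V(G)$, and a definable equivalence relation $\sim_j$ on $B_j$ whose classes are called {\it cells}. They satisfy the following.
\begin{itemize}
\item[(i)] Distinct members of a cell differ somewhere on $X_j$.
\item[(ii)] Every cell $C$ has $\rho(C,X_j)\le d-j$.
\item[(iii)] $|B_j|\ge T(A_1)/(48d^2L)^j$.
\item[(iv)] There are at most $\lambda_j(n)n$ cells, where $\lambda_j$ is small.
\end{itemize}
Neither $\lambda_j$ nor the formula for $\sim_j$ will depend on $K$. At stage $0$, take $X_0=A_1$, and let $B_0$ be a single cell containing one vertex from each class of $\equiv_{A_1}$.

Suppose stage $j$ has been reached. For $X\subseteq X_j$, let $N(X)$ be the number of classes of ${\sim_j}\cap{\equiv_X}$ on $B_j$. By (i), $N(X_j)=|B_j|$. Start with $X=X_j$. As long as $|X|>n/K$ and some $a\in X$ satisfies
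$$N(X)-N(X-a)\le\frac{|B_j|}{2L|X|},$$
delete such an $a$ from $X$.

First suppose that this process reaches $|X|\le n/K$. The sum of $1/m$ over the integers $m$ with $n/K<m\le n$ is at most $L$, so $N(X)\ge|B_j|/2$. On the other hand, $\sim_j$ and $\equiv_X$ together have at most $\lambda_j(n)n+T(X)\le\lambda_j(M)M$ classes. Lemma \ref{pair} bounds $N(X)$ by a small function of $M$ times $M$. With (iii), this proves the claim.

Now suppose that the process stops with $|X|>n/K$. Then
$$\ell:=\sum_{a\in X}\big(N(X)-N(X-a)\big)>\frac{|B_j|}{2L}.$$
This forces $j<d$, since at stage $d$ all cells are singletons by (i) and (ii). We construct stage $j+1$.

Let $B'\subseteq B_j$ contain one vertex from each class of ${\sim_j}\cap{\equiv_X}$. Call $a\in X$ a {\it direction} of $b\in B'$ if $b$ has an $a$-partner over $X$ that lies in $B'$ and in the cell of $b$. Let $B''$ be the set of vertices of $B'$ that have a direction. For each $a$, we have $N(X)-N(X-a)=\sum_C\ell_a(C\cap B'')$, where the sum is over the cells and their members are viewed as functions on $X$. So Lemma \ref{density} gives $\ell\le d|B''|$.

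A class of ${\sim_j}\cap{\equiv_{X-a}}$ with $m\ge2$ vertices in $B'$ contributes $m-1$ to $\ell$, and it gives $m$ vertices the direction $a$. So there are at most $2\ell\le2d|B''|$ pairs consisting of a vertex and one of its directions. Hence at least half of the vertices of $B''$ have at most $4d$ directions.

Choose $Z\subseteq X$ by including each element independently with probability $1/(4d)$. A vertex with between $1$ and $4d$ directions has exactly one direction in $Z$ with probability at least $\frac1{4d}(1-\frac1{4d})^{4d-1}\ge\frac1{12d}$. So for some $Z$, the set $B_{j+1}$ of vertices with exactly one direction in $Z$ satisfies
$$|B_{j+1}|\ge\frac{|B''|}{24d}\ge\frac{|B_j|}{48d^2L}.$$
For $b\in B_{j+1}$, let $f(b)$ be this direction. The function $f$ is definable, using colors for $X,Z,B',B_{j+1}$. Put $X_{j+1}=X$, and let $b\sim_{j+1}b'$ mean that
$$b\sim_jb',\qquad f(b)=f(b'),\qquad b(f(b))=b'(f(b')).$$

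Properties (i) and (iii) hold by construction. For (ii), let $C'$ be a new cell inside the old cell $C$, and let $a$ be the common value of $f$ on $C'$. The members of $C'$ agree at $a$, so no level tree in $C'$ uses $a$. They all have $a$-partners in $C$. By (\ref{extend}), $\rho(C',X)\le\rho(C,X)-1\le d-j-1$.

For (iv), note that $\sim_{j+1}$ is the intersection of three definable equivalence relations. The first has at most $\lambda_j(n)n$ classes, and the second has at most $n$. The set $b(f(b))$ is defined by the formula
$$\exists y\,\big(f(b)=y\wedge\varphi(b;y,y_2,\dots,y_r)\big),$$
which has $r-1$ parameter variables. By the induction hypothesis, the number of classes of the third relation is at most a small function of $n$ times $n$. Two applications of Lemma \ref{pair} give (iv).
$\Box$

\medskip

If $\G$ is not monadically degree-bounded, apply Claim 1 with $K=2n$. Then $X=\emptyset$ and $T(X)=1$, so $T(A_1)\le n^{1+o(1)}$, as required.

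Now let $\G$ be monadically degree-bounded. For real $n>0$, let $\tau(n)$ be the maximum number of sets in the statement, over all $G$ and all $A_1,\dots,A_r$ of size at most $n$. Claim 1 applies to each of the $r$ parameter variables, with $\lambda^*$ bounded. So there are constants $c,d'\ge1$ such that, with $\gamma=c(1+\ln K)^{d'}$, shrinking $A_1,\dots,A_r$ one after another gives
$$\tau(n)\le(\gamma+\dots+\gamma^r)n+\gamma^r\tau(n/K)\le r\gamma^r\big(n+\tau(n/K)\big)\qquad(n\ge1).$$
Fix $K$ so large that $r\gamma^r\le K/2$. For $1/K\le n<1$ we have $\tau(n)=1\le Kn$. If $n\ge1$ and $\tau(n/K)\le n$, then the displayed inequality gives $\tau(n)\le Kn$. By induction, $\tau(n)\le Kn$ for all $n\ge1$.
\end{pf}

\section{Relations without large boxes}\label{sec:boxes}

We first show that a projection cannot create large boxes. This is a finite counterpart of the finite satisfiability dichotomy for monadically dependent theories (see \cite{bl}), and it follows quickly from Theorem \ref{types}.

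\begin{lemma}\label{lift}
For every formula $\varphi(\bar y,z)$ and all $k,t\ge1$ there is $t'$ with the following property. If the relation defined in $G$ by $\exists z\,\varphi$ has a $k$-box of width $t'$, then $\varphi(G)$ has a $k$-box of width $t$.
\end{lemma}

\begin{pf}
Let $\lambda$ be given by Theorem \ref{types} for $\varphi$, with $z$ in the role of $x$. Choose $m\ge\max\{t,3\}$ with $(m-2)^2>\lambda(m)m$. Number the tuples in each factor of the given box. For $\bar i\in[t']^k$, let $\bar b(\bar i)$ be the corresponding tuple of the box, and choose $z(\bar i)$ such that $\varphi(\bar b(\bar i),z(\bar i))$ holds.

If $t'$ is large, Ramsey's theorem gives $km$ indices on which the truth value of $\varphi(\bar b(\bar j),z(\bar i))$ depends only on the order type of the $2k$-tuple $(\bar i,\bar j)$. Cut them into $k$ consecutive blocks, use the $l$-th block in the $l$-th factor, and renumber. Then for all $\bar i,\bar j\in[m]^k$, the truth value is
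$$g\big(\sgn(j_1-i_1),\dots,\sgn(j_k-i_k)\big)$$
for a fixed function $g$, and $g(0,\dots,0)$ is true.

Suppose $g$ depends on its $l$-th argument, and let $\bar i\in\{2,\dots,m-1\}^k$. Consider the integers $u$ such that, for some values of the other coordinates of $\bar j$, the truth value changes when $j_l$ goes from $u$ to $u+1$. They form the set $i_l+J$, where $J$ is a nonempty subset of $\{-1,0\}$ depending only on $g$ and $l$. So the set $\{\bar j:G\models\varphi(\bar b(\bar j),z(\bar i))\}$ determines $i_l$.

If $g$ depended on two arguments, there would be at least $(m-2)^2$ such sets. But the tuples $\bar b(\bar j)$ take at most $m$ values in each coordinate, so this contradicts Theorem \ref{types}. Hence we may assume that $g$ depends on at most its first argument. Then $\varphi(\bar b(i,j_2,\dots,j_k),z(i,1,\dots,1))$ holds for all $i,j_2,\dots,j_k\in[m]$. Appending $z(i,1,\dots,1)$ to the $i$-th tuple of the first factor gives a $k$-box of width $m$ in $\varphi(G)$.
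\end{pf}

The following is a form of Haussler's packing lemma \cite{haussler}. We include Chazelle's proof (see \cite[Section 5.3]{mat}), adapted to the statement we need.

\begin{lemma}\label{packing}
Let $(S_v)_{v\in V}$ be a finite family of subsets of a finite set $U$, with VC-dimension at most $d$. Let $s\ge0$ and $t\ge1$ be integers. Suppose that the family has at most $|V|/(4t)$ traces on every set of at most $s$ points, and that $V\ne\emptyset$. Then there are distinct $v_1,\dots,v_t\in V$ with $|S_{v_1}\triangle S_{v_j}|\le8d|U|/(s+1)$ for all $j$.
\end{lemma}

\begin{pf}
We may assume $U\ne\emptyset$. Choose $u_0,\dots,u_s\in U$ independently and uniformly. Each $v$ gives a vector in $\{0,1\}^{s+1}$ recording which of these points lie in $S_v$. Let $w(\xi)$ be the number of $v$ giving the vector $\xi$. Apply Lemma \ref{density} to each set $\{\xi:w(\xi)\ge j\}$ with $j\ge1$, and sum over $j$. It follows that the sum of $\min\{w(\xi),w(\xi')\}$ over the edges $\xi\xi'$ of the hypercube is at most $d|V|$.

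By symmetry, the edges in direction $0$ contribute at most $d|V|/(s+1)$ in expectation. Fix $u_1,\dots,u_s$ so that this remains true for the expectation over $u_0$, and partition $V$ into classes by traces on $\{u_1,\dots,u_s\}$. If $u_0$ splits a class $C$ into parts of sizes $c'$ and $c''$, then $C$ contributes $\min\{c',c''\}\ge c'c''/|C|$. The expectation of $c'c''$ is $\frac1{2|U|}\sum_{v,v'\in C}|S_v\triangle S_{v'}|$.

Let $\delta(v)$ be the average of $|S_v\triangle S_{v'}|$ over all $v'$ in the class of $v$. We have shown that $\sum_v\delta(v)\le2d|U||V|/(s+1)$. At least half of $V$ lies in classes of size at least $2t$, so some $v_1$ in such a class has $\delta(v_1)\le4d|U|/(s+1)$. At least half of the members $v$ of its class satisfy $|S_{v_1}\triangle S_v|\le2\delta(v_1)$.
\end{pf}

We now bound a relation by deleting, one at a time, vertices that have many near-twins. Fox, Pach, Sheffer, Suk and Zahl \cite{fpssz} used the packing lemma in this way for bipartite graphs.

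\begin{theorem}\label{zar}
For every formula $\varphi(x_1,\dots,x_h)$ and all integers $k\ge0$ and $t\ge2$, there is a small function $\lambda$ with the following property. Let $n\ge1$, and let $A_1,\dots,A_h\subseteq V(G)$ have size at most $n$. If $R=\varphi(G)\cap(A_1\times\dots\times A_h)$ has no $(k+1)$-box of width $t$, then $|R|\le\lambda(n)n^k$.
\end{theorem}

\begin{pf}
We use induction on $h$, for all $\varphi,k,t$ at once. If $k=0$, then $|R|<t$. If $k\ge h$, then $|R|\le n^k$. So assume $1\le k<h$.

\medskip
\noindent{\bf Claim 1:} There is a small function $\lambda_0$ such that, if $A_i$ is a largest one of the sets and $|A_i|=m\ge1$, then some $v\in A_i$ is the $i$-th entry of at most $\lambda_0(m)m^{k-1}$ tuples of $R$.

\noindent{\bf Proof of Claim 1:}
By symmetry, let $i=h$. If $m<4t$, then $|R|\le(4t)^h$, so assume $m\ge4t$. Let $\varphi'$ be the formula that defines $R$, using $A_1,\dots,A_h$ as colors. For $v\in A_h$, let $S_v=\{\bar u:(\bar u,v)\in R\}$, and let $U=\bigcup_vS_v$.

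The set $U$ is defined by $\exists x_h\,\varphi'$. By Lemma \ref{lift}, it has no $(k+1)$-box of width $t'$, for a constant $t'$. The induction hypothesis gives $|U|\le\lambda_1(m)m^k$ with $\lambda_1$ small.

By Theorem \ref{types}, the sets $S_v$ have at most $\lambda_2(s)s$ traces on any $s\ge1$ tuples, with $\lambda_2$ small. In particular, their VC-dimension is at most a constant $d$. Lemma \ref{packing}, with $s=\lfloor m/(4t\lambda_2(m))\rfloor$, gives distinct $v_1,\dots,v_t\in A_h$ such that
$$|S_{v_1}\setminus S_{v_j}|\le32dt\,\lambda_1(m)\lambda_2(m)m^{k-1}\qquad\text{for all }j\in[t].$$

The set $S=S_{v_1}\cap\dots\cap S_{v_t}$ is definable, using $\{v_1,\dots,v_t\}$ as a color. It has no $k$-box of width $t$, since the product of such a box with $\{v_1,\dots,v_t\}$ would be a $(k+1)$-box in $R$. The induction hypothesis gives $|S|\le\lambda_3(m)m^{k-1}$ with $\lambda_3$ small. Since $|S_{v_1}|\le|S|+\sum_j|S_{v_1}\setminus S_{v_j}|$, we can take $v=v_1$.
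$\Box$

\medskip

Delete the vertex given by Claim 1 from $A_i$, and repeat with the new sets until all of them are empty. No box is created by a deletion. There are at most $hn$ steps, and each removes at most $\lambda_0(n)n^{k-1}$ tuples. So $|R|\le h\lambda_0(n)n^k$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $k=\beta(\varphi,\G)$. For some $t\ge2$, no set $\varphi(G)$ has a $(k+1)$-box of width $t$. So in both parts, (a) implies (b) by Theorem \ref{zar} and Proposition \ref{lower}. Clearly (b) implies (c).

It remains to show that (c) fails when (a) does. For a formula $\psi(x,y)$ and an integer $t\ge2$, take a new color $U$. Let $\varphi_{\psi,t}(x,y)$ say that the graph defined by $\psi$ on $U$ has no $K_{t,t}$ subgraph and that $xy$ is one of its edges. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, $\ex(\varphi_{\psi,t},\G,n)=O(n^{2-1/t})$.

If $\G$ is not monadically dependent, choose $\psi$ such that $\psi[\G]$ contains all graphs. Then $\ex(\varphi_{\psi,2},\G,n)=\Theta(n^{3/2})$, so 1(c) fails. If $\G$ is not monadically degree-bounded, then $\ex(\varphi_{\psi,t},\G,n)/n$ is unbounded for some $\psi$ and $t$. This function $\ex(\varphi_{\psi,t},\G,n)$ is also $o(n^2)$, so 2(c) fails.
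\enspace\vrule height5pt depth0pt width5pt

\section{Counting with shallow subdivisions}\label{sec:depth}

Fix an integer $s\ge1$. In a graph with linearly ordered vertices, write $v\to u$ if $u<v$ and some path of length at most $s$ from $v$ to $u$ has all its internal vertices greater than $v$. Say that $v$ {\it reaches} $u$ if there is a sequence $v\to\dots\to u$, possibly with no steps.

The first lemma belongs to the standard theory of admissibility and coloring numbers (see \cite{dvorak}). We give a proof because we need the exact path length.

\begin{lemma}\label{order}
Let $D\ge1$. Let $G$ be a graph such that $|E(F)|\le D|V(F)|$ whenever $G$ contains a $(\le s-1)$-subdivision of $F$. Then $V(G)$ has an ordering in which every $v$ has at most $2^s(sD)^{s^2}$ vertices $u$ with $v\to u$.
\end{lemma}

\begin{pf}
Let $a=2(sD)^s$. For $v\in S\subseteq V(G)$, a {\it $(v,S)$-fan} is a set of paths of length at most $s$ from $v$ to $S-v$, disjoint apart from $v$, with no internal vertex in $S$.

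\medskip
\noindent{\bf Claim 1:} Every nonempty $S$ contains a vertex $v$ such that all $(v,S)$-fans have at most $a$ paths.

\noindent{\bf Proof of Claim 1:}
Let $S_0=S$. For $0\le i<s$, let $\Pa_i$ be a maximal family of internally disjoint paths of length between $1$ and $s$ that meet $S_i$ exactly in their ends and have distinct pairs of ends. Let $S_{i+1}$ be the union of $S_i$ and these paths. Then $|\Pa_i|\le D|S_i|$ and $|S_{i+1}|\le sD|S_i|$. So $\sum_i|\Pa_i|\le(sD)^s|S|$.

Choose a largest $(v,S)$-fan for each $v\in S$. For a path $Q$ in the fan at $v$, let $Q_i$ be its initial segment up to the first vertex of $S_i-v$. The lengths of $Q_0,\dots,Q_s$ are nonincreasing and lie in $[s]$, so $Q_i=Q_{i+1}$ for some $i<s$. The interior of $Q_i$ then avoids $S_{i+1}$. By maximality, some path in $\Pa_i$ has the same ends as $Q_i$, and we charge $Q$ to it. Each member of each $\Pa_i$ is charged at most once from each end. So the fans have at most $a|S|$ paths in total.
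$\Box$

\medskip

Starting from $S=V(G)$, repeatedly take a vertex given by Claim 1, make it the greatest element of $S$, and remove it from $S$.

Fix $v$, and take a breadth-first search tree rooted at $v$ in the subgraph induced by $\{x:x\ge v\}$. Attach each $u$ with $v\to u$ as a leaf at depth at most $s$, and keep only the paths from $v$ to these leaves. From a non-leaf $x$, follow one path to a leaf through each child, and stop it at its first vertex smaller than $x$. These paths form an $(x,\{y:y\le x\})$-fan. So every vertex of the tree has at most $a$ children, and there are at most $a^s$ leaves.
\end{pf}

Tree-decompositions built from sets of reachable vertices are used in algorithms for counting homomorphisms \cite{bressan,ps}. The next lemma is in the spirit of \cite{ps}, and it is the source of the threshold $h/3$.

\begin{lemma}\label{decomp}
Let $H$ be an ordered graph with $1\le|V(H)|<3(s+1)$. Then $H$ has a tree-decomposition with at most $|V(H)|$ bags such that, for each bag, some vertex reaches every vertex of that bag.
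\end{lemma}

\begin{pf}
For $p\in V(H)$, let $U_p$ be the set of vertices that reach $p$.

\medskip
\noindent{\bf Claim 1:} Let $I\subseteq V(H)$ be nonempty. If $W=\bigcap_{p\in I}U_p$ is nonempty and disjoint from $I$, then $|W|\ge s$.

\noindent{\bf Proof of Claim 1:}
Suppose $|W|\le s-1$. Let $C$ be the vertex set of a component of $H[W]$, and let $N$ be the set of vertices outside $C$ with a neighbor in $C$. Then $N\cap W=\emptyset$, so no vertex of $N$ reaches a vertex of $C$.

Every $x\in N$ is smaller than every $y\in C$. Otherwise, take a path of length at most $s-1$ from $x$ to $y$ through $C$. Its first vertex $y'$ smaller than $x$ lies in $C$ and satisfies $x\to y'$, a contradiction.

Consequently, if $v\in C$ and $v\to u$, then no internal vertex of the witnessing path lies in $N$, and so $u\in C\cup N$. The vertices of $C$ reach all of $I$, and $I\cap C=\emptyset$. So every vertex of $I$ is reached from some vertex of $N$. Any two vertices of $N$ are joined through $C$ by a path of length at most $s$, so the greatest vertex $x^*$ of $N$ reaches all of $N$. Hence $x^*\in W$, a contradiction.
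$\Box$

\medskip

Let $\Gamma$ be the graph on $V(H)$ in which distinct $p,q$ are adjacent if $U_p\cap U_q\ne\emptyset$. It contains $H$, because the greater end of an edge reaches the smaller end.

We show that every clique $I$ of $\Gamma$ has $\bigcap_{p\in I}U_p\ne\emptyset$. Let $I$ be a minimal counterexample, so $|I|\ge3$. The sets $W_p=\bigcap_{q\in I-p}U_q$, for $p\in I$, are nonempty and pairwise disjoint. No vertex $q\in I$ reaches another vertex $q'\in I$, since otherwise $U_q\subseteq U_{q'}$ and $I-q'$ is a smaller counterexample. So each $W_p$ is disjoint from $I$. By Claim 1, $|V(H)|\ge|I|(s+1)$, a contradiction.

Next, suppose $p_1\dots p_m$ is an induced cycle of $\Gamma$ with $m\ge4$, with indices modulo $m$. The sets $W_i=U_{p_i}\cap U_{p_{i+1}}$ are nonempty, and they are pairwise disjoint because the cycle spans no triangle. No $p_j$ reaches another $p_l$, since otherwise $p_l$ is equal or adjacent to each of $p_{j-1},p_j,p_{j+1}$. So no $W_i$ meets the cycle. By Claim 1, $|V(H)|\ge m(s+1)$, again a contradiction.

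Hence $\Gamma$ is chordal. Its maximal cliques, of which there are at most $|V(H)|$, are the bags of the required tree-decomposition.
\end{pf}

\begin{lemma}\label{join}
For all integers $b\ge1$, $k\ge0$ and $t\ge2$ there is a constant $C$ with the following property. Let $(Y_x)_{x\in V(T)}$ be the bags of a tree-decomposition of a graph with vertex set $I$, where $|V(T)|\le b$. Let $N\ge1$, and for each $x$ let $R_x\subseteq V^{Y_x}$ have size at most $N$. Let $Q$ be the set of maps $I\to V$ whose restriction to each $Y_x$ lies in $R_x$. If $Q$ has no $(k+1)$-box of width $t$, then $|Q|\le CN^k$.
\end{lemma}

\begin{pf}
We use induction on $b$. If $k=0$, then $|Q|<t$. If $k\ge1$ and there is only one bag, then $|Q|\le N$. Otherwise, let $x$ be a leaf of $T$ with neighbor $y$, and let $S=Y_x\cap Y_y$. The elements of $Y_x\setminus S$ lie in no other bag. Call $\alpha\in R_x$ {\it heavy} if at least $t$ members of $R_x$ agree with it on $S$, and {\it light} otherwise.

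To count the members of $Q$ whose restriction to $Y_x$ is light, merge the bags $Y_x$ and $Y_y$. On the new bag, allow all common extensions of a member of $R_y$ and a light member of $R_x$. There are at most $tN$ of these, so the induction hypothesis bounds the count by $O(N^k)$.

Now fix a heavy $\alpha$. Delete the bag $Y_x$, and keep only the members of $R_y$ that agree with $\alpha$ on $S$. The resulting set $Q_\alpha$ of maps on $I\setminus(Y_x\setminus S)$ is in bijection with the set of members of $Q$ that extend $\alpha$. Since $\alpha$ is heavy, there are $t$ maps on $Y_x\setminus S$ each of which extends every member of $Q_\alpha$ to a member of $Q$. So $Q_\alpha$ has no $k$-box of width $t$, and $|Q_\alpha|=O(N^{k-1})$ by induction. There are at most $N$ choices of $\alpha$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{depth}.}
Let $k=\beta(\varphi,\G)$. Choose $t\ge2$ such that no set $\varphi(G)$ has a $(k+1)$-box of width $t$. Let $G\in\G$ have at most $n$ vertices. Paths and adjacency below refer to Gaifman graphs. Order $V(G)$ by Lemma \ref{order} with $D=cn^\epsilon$, and let $w=2^s(sD)^{s^2}=O(n^{s^2\epsilon})$.

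An {\it embedding} is an isomorphism onto an induced substructure. Every tuple in $\varphi(G)$ has the form $\phi\circ\pi$, where $\phi$ is an order-preserving embedding into $G$ of an ordered structure $H$, and $\pi:[h]\to V(H)$ is an onto map with $\pi\in\varphi(H)$. There are boundedly many pairs $(H,\pi)$ up to isomorphism, so we fix one and bound the size of the set $R$ of its order-preserving embeddings. Since $\varphi$ is a pattern, $\phi\circ\pi\in\varphi(G)$ for every embedding $\phi$, whether or not it preserves the order. Hence the set of all embeddings of $H$ has no $(k+1)$-box of width $t$.

We use a variant of color-coding \cite{ayz}. Let $p=1/(2h^2w)$. Independently for each vertex of $G$, give it at most one label from $V(H)$, each label having probability $p$. Call $\phi\in R$ {\it good} if
\begin{itemize}
\item $\phi(u)$ has label $u$ for every $u\in V(H)$, and
\item every vertex outside the image of $\phi$ that is a smaller neighbor of a vertex in the image is unlabelled.
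\end{itemize}
The second condition involves at most $hw$ vertices, so $\phi$ is good with probability at least $p^h/2$. Fix a labelling for which the set $R^*$ of good embeddings has size at least $p^h|R|/2$.

Since $h<3(s+1)$, Lemma \ref{decomp} gives a tree-decomposition $(Y_x)$ of the Gaifman graph of $H$. Let $R_x$ be the set of restrictions of members of $R^*$ to $Y_x$. If $v\to u$ in $H$, then $\phi(v)\to\phi(u)$ in $G$ for every $\phi\in R$. So there are at most $nw^{h-1}$ ways for a member of $R$ to map the vertices reached by a given vertex. Hence $|R_x|\le nw^{h-1}$. Define $Q$ as in Lemma \ref{join}, so that $R^*\subseteq Q$.

We check that every $\chi\in Q$ is an embedding. It is injective because $\chi(u)$ has label $u$. Every tuple in a relation of $H$ lies in a bag, so $\chi$ maps it into the corresponding relation of $G$. Conversely, suppose $\chi(\bar u)$ lies in a relation of $G$, and let $u$ be an entry of $\bar u$ with $\chi(u)$ greatest. Choose $\phi\in R^*$ with $\phi(u)=\chi(u)$. For any other entry $u'\ne u$, the vertex $\chi(u')$ is a smaller neighbor of $\phi(u)$ and has label $u'$. Since $\phi$ is good, $\chi(u')=\phi(u')$. Thus $\chi(\bar u)=\phi(\bar u)$, and $\bar u$ lies in the corresponding relation of $H$.

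Therefore $Q$ has no $(k+1)$-box of width $t$. By Lemma \ref{join} and $k\le h$,
$$|R|\le2p^{-h}|Q|=O\big(w^h(nw^{h-1})^k\big)=O(n^kw^{h^2})=O(n^{k+s^2h^2\epsilon}).$$
For $\epsilon=0$, the matching lower bound is Proposition \ref{lower}.

Finally, let $h\ge6$, so that $s\ge2$. Let $\G$ consist of all subgraphs of complete graphs with every edge subdivided exactly $s-1$ times. If a member of $\G$ contains a $(\le s-2)$-subdivision of $F$, then no two vertices of degree at least three in $F$ are adjacent, so $|E(F)|\le2|V(F)|$. The cycles of length $3s$ in an $n$-vertex member correspond to the triangles of a graph with at most $n$ edges. Their maximum number is therefore $\Theta(n^{3/2})$. So the graph consisting of $C_{3s}$ and $h-3s$ isolated vertices has $\Theta(n^{3/2+h-3s})$ copies, and the exponent is not an integer.
\enspace\vrule height5pt depth0pt width5pt

\section{Concrete applications}\label{sec:concrete}

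\subsection{Sparse classes}

For a structure $H$ and $Z\subseteq V(H)$, let $H\wedge_wZ$ be obtained from $w$ disjoint copies of $H$ by identifying the copies of each vertex of $Z$. For a pattern $\varphi$ and a hereditary class $\G$, let $\dup(\varphi,\G)$ be the largest $k$ for which there exist
\begin{itemize}
\item a structure $H\in\G$ and a tuple in $\varphi(H)$ that uses every vertex of $H$, and
\item disjoint nonempty sets $P_1,\dots,P_k\subseteq V(H)$, with no edge of the Gaifman graph between two of them,
\end{itemize}
such that $H\wedge_w(V(H)\setminus\bigcup_iP_i)\in\G$ for infinitely many $w$. This is the parameter of \cite{liu}, where the sets $P_i$ appear as the images of the sets $A-B$ for the separations $(A,B)$ in an independent collection.

\begin{prop}\label{dup}
If $\G$ is hereditary and its Gaifman graphs exclude some $K_{q,q}$ as a subgraph, then $\beta(\varphi,\G)=\dup(\varphi,\G)$ for every pattern $\varphi$ satisfied in $\G$.
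\end{prop}

\begin{pf}
In $H\wedge_w(V(H)\setminus\bigcup_iP_i)$ we can choose a copy of each $P_i$ independently, and every choice induces a copy of $H$. So $\beta\ge\dup$.

Conversely, let $k=\beta(\varphi,\G)\ge1$, fix $w$, and take a very wide $k$-box in some $\varphi(G)$. By the sunflower lemma, we may assume that the vertex sets of the tuples in each factor form a sunflower with nonempty petals. Let $Z$ be the union of the kernels, and discard the boundedly many tuples whose petals meet $Z$. By the pigeonhole principle, we may assume that any two tuples in the same factor are related by an isomorphism between the substructures they induce with $Z$, which fixes $Z$ and maps one tuple to the other.

We can keep $t$ tuples in each factor, with $t$ as large as we wish. Their petals cover at most $ht$ vertices, and each vertex lies in at most $k$ petals. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, only $o(t^2)$ pairs of petals intersect or are joined by an edge. So for large $t$, a random choice of $w$ petals from each factor includes no such pair with positive probability.

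Together with $Z$, these petals induce $H\wedge_wZ$, where $H$ is induced by $Z$ and one petal from each factor. There are only finitely many possibilities for $H$, its tuple and its petals, so one of them occurs for infinitely many $w$.
\end{pf}

The labelled graphs of \cite{liu}, with finitely many labels and bounded clique size, are structures whose Gaifman graphs are the underlying graphs. So Theorem \ref{depth} and Proposition \ref{dup} recover \cite[Theorems 1.4 and 1.7]{liu} with the same exponent. For bounded expansion take $\epsilon=0$, and for nowhere dense classes let $\epsilon$ tend to $0$.

\subsection{Dense classes}

We use the following known results.
\begin{itemize}
\item Graph classes of bounded expansion, bounded twin-width or bounded merge-width have bounded flip-width. Transductions preserve bounded flip-width, and biclique-free classes of bounded flip-width have bounded expansion \cite{flip,dt}.
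\item Transductions of classes of binary structures of bounded twin-width have bounded twin-width \cite{tww1}.
\item The permutations that avoid a fixed pattern, viewed as sets with two linear orders, have bounded twin-width \cite{gm,tww1}.
\end{itemize}
All of these classes are therefore monadically degree-bounded, and Theorem \ref{main} applies.

\begin{corollary}
Let $\G$ be a hereditary graph class of bounded twin-width, merge-width or flip-width, and let $H\in\G$. The maximum number of induced copies of $H$ in a member with at most $n$ vertices is $\Theta(n^k)$, where the integer $k$ is the box number of the corresponding pattern. The same holds for copies of $H$ and for homomorphisms from $H$.
\end{corollary}

\begin{corollary}
Let $\Pa$ be any class of permutations closed under taking patterns, and let $\pi\in\Pa$. The maximum number of occurrences of $\pi$ in a member of $\Pa$ of length at most $n$ is $\Theta(n^k)$ for some integer $k$.
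\end{corollary}

\begin{pf}
If $\Pa$ omits some permutation, apply Theorem \ref{main}. Otherwise, replacing each point of $\pi$ by a long run of consecutive values shows that we can take $k=|\pi|$.
\end{pf}

\section{Concluding remarks}

The converse implications in Theorem \ref{main} use formulas with quantifiers and colors. They fail for patterns alone, since in the class of all graphs the number of induced copies of any $H$ is $\Theta(n^{|V(H)|})$. For formulas with quantifiers, it also matters that we count inside a set $A$ and measure against $|A|$. In an $n$-vertex square grid, for example, $\Theta(\sqrt n)$ vertices have degree three.

We have not determined the leading constants. When $\epsilon>0$, we do not claim that the error term in Theorem \ref{depth} is optimal, or that it is smaller than the one in \cite[Theorem 5.6]{liu}. Finally, the proof of Theorem \ref{zar} uses only finitely many transductions for each choice of $\varphi$, $k$ and $t$, but we do not know the least complexity that they must have. Finding it would give a dense analogue of the threshold in Theorem \ref{depth}.

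\end{document}
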